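\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Law}{Law}
\DeclareMathOperator{\Int}{int}
\numberwithin{equation}{section}
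\usepackage[pdfborder={0 0 0}]{hyperref}

\begin{document}

\title{Short Proofs of Density and Duality for the\\ Optimal Skorokhod Embedding Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give simpler proofs of the two main results of Beiglb\"ock, Nutz and Stebegg on optimal Skorokhod embeddings of a distribution $\nu$. The first is the weak density of stopping times among randomized embeddings. We obtain it from one explicit formula, in which an exit time replaces the external randomization. The second is the absence of a duality gap for upper semianalytic rewards, together with dual attainment for arbitrary rewards. Here we remove the martingale from the dual problem, so that all limits concern functions of one real variable and the key closedness property follows from the lemmas of Koml\'os and Fatou. The martingale is recovered at the end from the Doob--Meyer decomposition. No compactness theorem for supermartingales and no earlier duality theorem for embeddings is used, and $\nu$ only needs a first moment.
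\end{abstract}

\section{Introduction}\label{se:intro}

Let $B$ be a Brownian motion and $\nu$ a centered distribution on the line. In the optimal Skorokhod embedding problem, one maximizes the expected reward $E[G_\tau]$ over the set $\cT(\nu)$ of uniformly integrable stopping times with $B_\tau\sim\nu$; see \cite{Obloj.04} for background on embeddings. Passing to the set $\cR(\nu)$ of randomized embeddings turns this into a linear program, which Beiglb\"ock, Cox and Huesmann~\cite{BCH.17} studied by methods of optimal transport.

Beiglb\"ock, Nutz and Stebegg~\cite{BNS.22} proved two general theorems about this program. The first says that $\cT(\nu)$ is weakly dense in $\cR(\nu)$, so that randomization does not increase the value if $G$ is lower semicontinuous in time \cite[Theorems~3.1 and~2.3]{BNS.22}. The second concerns the dual problem of minimizing $\nu(\psi)=\int\psi\,d\nu$ over functions $\psi$ and suitable local martingales $M$ with $M+\psi(B)\geq G$. It says that there is no duality gap for upper semianalytic $G\geq0$, and that a finite dual value is always attained \cite[Theorem~5.5 and Corollary~4.10]{BNS.22}. We are not aware of other proofs in this generality. The purpose of this paper is to give simpler ones, which cover at the same time the extension to finite first moment in \cite[Appendix~A]{BNS.22}.

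The proof of density in \cite{BNS.22} has two stages. An embedding is first delayed, by waiting until $B$ has left the origin and returned. It is then derandomized by means of the initial piece of the path. The second stage involves conditional Wiener measures, a measurable family of Borel transformations and a special class of test functions, whose topology is identified by compactness. We keep both ideas of \cite{BNS.22}, the delay and the internal source of randomness, and observe that the delay already supplies the randomness: the exit time of a symmetric interval has a continuous law and is independent of the path that follows. This removes the second stage.

The proof of duality in \cite{BNS.22} follows the scheme of Kellerer~\cite{Kellerer.84} and of~\cite{BNT.17}. It starts from the duality theorem for semicontinuous rewards \cite{BCH.17,GTT.16} and extends it by Choquet's theorem. The main work is to extract a limit from a sequence of dual pairs $(M^k,\psi_k)$. This requires a pathwise lower bound for $M^k$ by the convex envelope of $\psi_k$, uniform estimates for these envelopes from \cite{BNT.17}, the compactness theorem of Czichowsky and Schachermayer~\cite{CS.16}, and the Mertens decomposition of the limiting strong supermartingale.

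We also use Choquet's theorem, but we never take a limit of dual martingales. We work instead with the functions $\psi\geq0$ that satisfy
\begin{equation}\label{eq:intro}
  E[G_\sigma]\leq E[\psi(B_\sigma)]
\end{equation}
for all stopping times $\sigma$ in a localizing class. At first sight this condition does not pass to limits, because Fatou's lemma points in the wrong direction. However, we may change $\sigma$. On the event where the sequence $\psi_k(B_\sigma)$ is large, we let $B$ run on to one of two fixed points at which $\psi_k$ stays bounded. This makes the sequence bounded, and the reverse Fatou lemma applies. The resulting Proposition~\ref{pr:closed} replaces the compactness argument described above. Condition~\eqref{eq:intro} is also what the minimax theorem produces, so the semicontinuous case can be proved directly.

Recovering a martingale from a Snell envelope is standard in optimal stopping~\cite{Rogers.02}. For embeddings and (semi)continuous $\psi$ it is used by Guo, Tan and Touzi~\cite{GTT.16}, and by Ghoussoub, Kim and Palmer~\cite{GKP.20}, who obtain attainment in terms of $\psi$ alone for a class of submartingale costs. Our modification of $\sigma$ is close in spirit to the truncation condition under which Beiglb\"ock, Pammer, Riess and Schrott~\cite{BPRS.25} prove dual attainment in weak transport, although their boundedness hypothesis excludes martingale constraints.

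Section~\ref{se:primal} fixes the setting and Section~\ref{se:approx} proves density. Section~\ref{se:dual} studies the dual problem through~\eqref{eq:intro}, and Section~\ref{se:duality} proves duality and attainment. Section~\ref{se:example} shows by an example on which time interval the dual martingale has to be understood. We do not revisit the applications given in \cite{BNS.22}.

\section{The Primal Problem}\label{se:primal}

Let $\Omega$ be the space of continuous paths $\omega:\R_+\to\R$ starting at $0$, with locally uniform convergence, Wiener measure $\W$ and canonical process $B$. Let $S$ be the Polish space of stopped paths $(\omega|_{[0,t]},t)$, with metric
\[
 d((f,s),(g,t))=|t-s|\vee\sup_{u\geq0}|f_{u\wedge s}-g_{u\wedge t}|.
\]
Functions on $S$ are viewed as processes through the continuous projection $\Omega\times\R_+\to S$. Inequalities between processes hold up to evanescence. Nonnegative functions that are not measurable are integrated in the outer sense; monotone convergence remains valid for increasing sequences.

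We use the usual augmentation $(\cF_t)$ of the canonical filtration. In it, local martingales are continuous, stopping times are a.s.\ equal to stopping times of the raw filtration, and right-continuous adapted processes are indistinguishable from Borel functions on $S$; see \cite[Chapter~IV]{DM.78} and \cite[Section~3]{BCH.17}. Thus it makes no difference that \cite{BNS.22} uses the raw filtration.

Let $\bar\cR$ be the set of \emph{randomized stopping times} with values in $[0,\infty]$. These are the probabilities $\xi=\W(d\omega)\xi_\omega(dt)$ on $\Omega\times[0,\infty]$ for which the process $\xi_\omega([0,t])$ is adapted. The set $\bar\cR$ is convex and weakly compact~\cite{BC.77}.\footnote{It is tight, and among the probabilities with first marginal $\W$ it is described by the conditions $\int g(t)\,(f-E[f|\cF_s])(\omega)\,d\xi=0$, for $f\in C_b(\Omega)$ and $g\in C([0,\infty])$ vanishing on $[s,\infty]$. These conditions are closed because $E[f|\cF_s]$ has a continuous version; cf.\ \cite[Theorem~3.8]{BCH.17}.} Each $\xi\in\bar\cR$ is the law of $(B,\rho)$ on $\Omega\times(0,1)$, where the second factor carries Lebesgue measure and
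\[
  \rho(\omega,u)=\inf\{t\geq0:\,\xi_\omega([0,t])\geq u\}.
\]
We say that $\rho$ \emph{represents} $\xi$. It is a stopping time of the augmentation $(\bar\cF_t)$ of $(\cF_t\otimes\cB((0,1)))$. In that filtration $B$ is still a Brownian motion and $(\cF_t)$-local martingales are still local martingales. An ordinary stopping time $\tau$ is identified with the law of $(B,\tau)$.

Throughout, $\nu$ is a centered probability on $\R$ with finite first moment.

\begin{definition}
We write $\xi\in\cR(\nu)$ if $\xi\in\bar\cR$ is represented by an a.s.\ finite $\rho$ such that $B_\rho\sim\nu$ and $B_{\cdot\wedge\rho}$ is uniformly integrable. The ordinary stopping times in $\cR(\nu)$ form the set $\cT(\nu)$. For $G:S\to[0,\infty]$, the \emph{primal value} is
\[
  \bS(G)=\sup_{\xi\in\cR(\nu)}\xi(G).
\]
\end{definition}

Uniform integrability of an embedding is equivalent to its minimality~\cite{Monroe.72}, and to $E[\rho]<\infty$ if $\nu$ has a second moment. Hence this definition covers both settings of \cite{BNS.22}. The Skorokhod embedding theorem states that $\cT(\nu)\neq\emptyset$; see \cite{Dubins.68,Obloj.04}. If $\nu=\delta_0$, the only embedding is $\rho=0$ and the theorems below are immediate. \emph{We assume from now on that $\nu\neq\delta_0$.}

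\begin{theorem}\label{th:value}
If $G:S\to[0,\infty]$ is Borel and has lower semicontinuous paths $t\mapsto G_t(\omega)$, then $\bS(G)=\sup_{\tau\in\cT(\nu)}E[G_\tau]$.
\end{theorem}

This will follow from the density theorem of the next section.

\section{Approximation by Non-Randomized Embeddings}\label{se:approx}

\begin{theorem}\label{th:dense}
The set $\cT(\nu)$ is dense in $\cR(\nu)$ for weak convergence on $\Omega\times\R_+$.
\end{theorem}

\begin{proof}
Split $\nu=(\nu_-+\nu_+)/2$ at a median into its lower and upper halves, dividing an atom if necessary. The probabilities $\nu_\pm$ have means $\pm a$ for some $a>0$. Fix uniformly integrable embeddings $\gamma_\pm$ of their centered translates, so that $\pm a+B_{\gamma_\pm}\sim\nu_\pm$. For $0<\eps<a$, let
\[
 \alpha=\inf\{t:\,|B_t|=\eps\},\qquad \beta=\inf\{t\geq\alpha:\,B_t\in\{-a,0,a\}\}.
\]
Optional stopping gives $\W\{B_\beta=a\}=\W\{B_\beta=-a\}=\eps/(2a)$ and $E[\beta]=\eps a$.

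The distribution function $F$ of $\alpha$ is continuous, so $U=F(\alpha)$ is uniform. By symmetry, $\alpha$ is independent of $B_\alpha$. By the strong Markov property it is then independent of $(B_{\alpha+t})_{t\geq0}$, and in particular of $B_\beta$. The Brownian motion $B'=B_{\beta+\cdot}-B_\beta$ is independent of $\cF_\beta$. Thus $U$, $B_\beta$ and $B'$ are independent.

Given $\xi\in\cR(\nu)$, represented by $\rho$, define
\begin{equation}\label{eq:tau}
 \tau_\eps=\beta+\begin{cases}\rho(B',U)&\text{if }B_\beta=0,\\ \gamma_\pm(B')&\text{if }B_\beta=\pm a.\end{cases}
\end{equation}
As $U$ and $B_\beta$ are $\cF_\beta$-measurable, $\tau_\eps-\beta$ is a stopping time of $(\cF_{\beta+t})$, and hence $\tau_\eps$ is a stopping time of $(\cF_t)$. By independence,
\[
 \Law(B_{\tau_\eps})=\Big(1-\frac\eps a\Big)\nu+\frac{\eps}{2a}(\nu_-+\nu_+)=\nu .
\]
Moreover, $B$ is bounded up to $\beta$, and $B'$ stopped at $\tau_\eps-\beta$ is a uniformly integrable martingale. Therefore $\tau_\eps\in\cT(\nu)$.

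The pair $(B',\rho(B',U))$ has law $\xi$ for every $\eps$. Its distance to $(B,\tau_\eps)$ tends to zero in probability as $\eps\to0$, because $\beta\to0$ in probability, paths are continuous, and $\W\{B_\beta\neq0\}\to0$. Hence $\Law(B,\tau_\eps)\to\xi$.
\end{proof}

The deduction of Theorem~\ref{th:value} is a standard argument on stable convergence (cf.\ \cite{JM.81}), which we include for completeness.

\begin{proof}[Proof of Theorem~\ref{th:value}]
The functions $G^k_t(\omega)=\inf_{s\geq0}\{G_s(\omega)\wedge k+k|t-s|\}$ are universally measurable in $\omega$, Lipschitz in $t$, and increase to $G$. Fix $k$ and $\delta>0$. By Lusin's theorem, $\omega\mapsto G^k(\omega)\in C(\R_+)$ is continuous on a closed set $A$ with $\W(A)\geq1-\delta$. The function $H$ equal to $G^k$ on $A\times\R_+$ and to $k$ elsewhere is lower semicontinuous. For $\xi\in\cR(\nu)$ and $\tau_\eps$ as in~\eqref{eq:tau}, it follows that
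\[
 \xi(G^k)\leq\xi(H)\leq\liminf_{\eps\to0}E[H(B,\tau_\eps)]\leq\sup_{\tau\in\cT(\nu)}E[G_\tau]+k\delta.
\]
Let $\delta\to0$ and then $k\to\infty$.
\end{proof}

\section{The Dual Problem}\label{se:dual}

Let $J$ be the smallest interval with $\nu(J)=1$; note that $0\in\Int J$. Choose compact intervals $K_n\uparrow J$ with $0\in\Int K_n$, and let $T_n$ be the first time that $B$ hits $\partial K_n$. The following is the dual problem of \cite[Definition~4.1]{BNS.22}.

\begin{definition}\label{de:dual}
For $G:S\to[0,\infty]$, the set $\cD(G)$ consists of the pairs $(M,\psi)$ with the following properties: $\psi:J\to\R\cup\{\infty\}$ is Borel and $\nu$-integrable; each $M_{\cdot\wedge T_n}$ is a continuous local martingale that starts at $0$ and is bounded below; and
\[
 M+\psi(B)\geq G\quad\text{on}\quad\textstyle\bigcup_n[0,T_n].
\]
The \emph{dual value} is $\bI(G)=\inf\{\nu(\psi):\,(M,\psi)\in\cD(G)\}$.
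\end{definition}

Thus $M$ is a local martingale on $\bigcup_n[0,T_n]$, the set on which it is also constructed in \cite[Proposition~4.9]{BNS.22}. Section~\ref{se:example} explains why this is the necessary reading of the definition.

Let $\Sigma$ be the set of stopping times $\sigma$ such that $\sigma\leq T_n$ a.s.\ for some $n$.

\begin{remark}\label{rk:choice}
Almost surely, $T_n=\inf\{t:\,B_t\notin K_n\}$, and every compact subset of $J$ lies in some $K_n$. Hence $\Sigma$ consists of the stopping times up to which $B$ stays in a fixed compact subset of $J$, and neither $\Sigma$ nor $\cD(G)$ depends on the choice of $(K_n)$. If a function $\psi$ on $J$ is finite $\nu$-a.e., the convex hull of $\{\psi<\infty\}$ has full measure and so equals $J$. \emph{We may then choose $(K_n)$ such that $\psi$ is finite on every $\partial K_n$.}
\end{remark}

Our main object is a version of the dual problem that contains no martingale.

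\begin{definition}
For $G:S\to[0,\infty]$, let $\Psi(G)$ be the set of Borel functions $\psi:J\to[0,\infty]$ such that
\[
  E[G_\sigma]\leq E[\psi(B_\sigma)]\quad\text{for all}\quad\sigma\in\Sigma,
\]
and set $\bC(G)=\inf\{\nu(\psi):\,\psi\in\Psi(G)\}$.
\end{definition}

The set $\Psi(G)$ is convex and shrinks as $G$ increases. We recall Koml\'os' lemma in the form of \cite[Lemma~A1.1]{DS.94}: for any sequence $(f_k)$ of nonnegative random variables, there are convex combinations of $f_k,f_{k+1},\dots$ that converge a.s.\ in $[0,\infty]$ as $k\to\infty$.

\begin{proposition}\label{pr:closed}
Let $G^k:S\to[0,\infty]$ increase to $G$. Then $\bC(G^k)\uparrow\bC(G)$, and the infimum $\bC(G)$ is attained.
\end{proposition}

\begin{proof}
Let $c=\sup_k\bC(G^k)$. It suffices to find $\psi\in\Psi(G)$ with $\nu(\psi)\leq c$, and we may assume $c<\infty$. Choose $\psi_k\in\Psi(G^k)$ with $\nu(\psi_k)\leq c+1/k$. Both properties are shared by the convex combinations of $\psi_k,\psi_{k+1},\dots$, so we may assume that $(\psi_k)$ converges $\nu$-a.e. Define $\psi=\limsup_k\psi_k$ everywhere on $J$. Then $\nu(\psi)\leq c$ by Fatou's lemma, and we can take $\psi$ to be finite on every $\partial K_n$.

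Let $\sigma\leq T_n$ be a stopping time with $E[\psi(B_\sigma)]<\infty$, and set
\[
 A_m=\Big\{\sup_{k\geq m}\psi_k(B_\sigma)\leq m\Big\}\in\cF_\sigma,\qquad
 \sigma_m=\sigma\1_{A_m}+T_n\1_{A_m^c}\in\Sigma .
\]
For fixed $m$, the variables $\psi_k(B_{\sigma_m})$ are bounded uniformly over all large $k$. Monotone convergence and the reverse Fatou lemma give
\begin{align*}
 E[G_\sigma\1_{A_m}]&\leq\lim_kE[G^k_{\sigma_m}]\leq\limsup_kE[\psi_k(B_{\sigma_m})]\\
 &\leq E[\psi(B_{\sigma_m})]\leq E[\psi(B_\sigma)]+\W(A_m^c)\max_{\partial K_n}\psi .
\end{align*}
The events $A_m$ increase to $\{\psi(B_\sigma)<\infty\}$, which has probability one. Letting $m\to\infty$ yields $E[G_\sigma]\leq E[\psi(B_\sigma)]$. Thus $\psi\in\Psi(G)$.
\end{proof}

Next, we recover the martingale. A function $G$ on $S$ is \emph{upper semianalytic} if all sets $\{G>c\}$ are analytic. Such functions include the Borel functions and are universally measurable. We use the Jankov--von Neumann theorem: an analytic subset of a product of two Polish spaces contains the graph of a universally measurable function defined on its projection \cite[Proposition~7.49]{BS.78}. Although the reward is irregular, the ordinary Doob--Meyer decomposition will suffice, since Brownian martingales are continuous.

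\begin{proposition}\label{pr:martingale}
Let $G:S\to[0,\infty]$ be upper semianalytic and let $\psi\in\Psi(G)$ satisfy $\nu(\psi)<\infty$. Then $(M,\psi)\in\cD(G)$ for some $M$. In particular, $\bI(G)\leq\bC(G)$.
\end{proposition}

\begin{proof}
Take $\psi$ to be finite on every $\partial K_n$, so that $\Sigma_\psi=\{\sigma\in\Sigma:\,E[\psi(B_\sigma)]<\infty\}$ contains all $T_n$. For $\sigma\in\Sigma_\psi$, the variable $Y_\sigma=G_\sigma-\psi(B_\sigma)$ is $\cF_\sigma$-measurable and integrable, with $E[Y_\sigma]\leq0$.

(i) \emph{Construction of $M$.} Consider the Snell envelope
\[
 Z(\alpha)=\operatorname{ess\,sup}\{E[Y_\sigma|\cF_\alpha]:\,\sigma\in\Sigma_\psi,\ \sigma\geq\alpha\},\qquad\alpha\in\Sigma.
\]
We have $Z(0)\leq0$, and $Z(\alpha)\geq-\max_{\partial K_n}\psi$ if $\alpha\leq T_n$. Two competitors $\sigma$ can be pasted along any event in $\cF_\alpha$. Hence the family above is directed upwards, and $E[Z(\alpha')|\cF_\alpha]\leq Z(\alpha)$ for $\alpha\leq\alpha'$. Replacing $\sigma$ by a large $T_n$ on $\{\sigma<\alpha\}$, we also see that
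\begin{equation}\label{eq:local}
 Z(\alpha)\geq E[Y_\sigma|\cF_\alpha]\quad\text{on }\{\sigma\geq\alpha\},\quad\text{for all }\sigma\in\Sigma_\psi.
\end{equation}
In particular, $Z(\alpha)=Z(\alpha')$ on $\{\alpha=\alpha'\}$.

Let $Z^n$ be the process of right limits, along the rationals, of the supermartingale $t\mapsto Z(t\wedge T_n)$. It is a right-continuous supermartingale, bounded below, with $Z^n_0\leq0$. Let $Z^n=Z^n_0+M^n-A^n$ be its Doob--Meyer decomposition. Then $M^n$ is a continuous local martingale with $M^n_0=0$ and $M^n\geq Z^n$. As $Z^{n+1}=Z^n$ on $[0,T_n)$, the continuous local martingale $M^{n+1}-M^n$ has finite variation on $[0,T_n]$ and so vanishes there. We can thus define $M=M^n$ on $[0,T_n]$.

(ii) \emph{We have $M_\sigma\geq Y_\sigma$ for all $\sigma\in\Sigma_\psi$.} If $\sigma=0$, this reads $Y_0\leq0$, which holds. Otherwise $\sigma>0$ a.s.\ by Blumenthal's law. Let $\sigma\leq T_n$ and let $N$ be the continuous martingale $N_t=E[Y_\sigma|\cF_t]$. Applying~\eqref{eq:local} to $\alpha=q\wedge T_n$ for rational $q$ gives $M\geq Z^n\geq N$ on $[0,\sigma)$. By continuity, $M_\sigma\geq N_\sigma=Y_\sigma$.

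(iii) \emph{We have $M+\psi(B)\geq G$.} Regard $M^n$ as a Borel function on $S$. It suffices to show that each of the analytic sets
\[
 \Gamma_n=\big\{(f,t)\in S:\ f([0,t])\subseteq K_n,\ \psi(f_t)\leq n,\ G(f,t)>M^n(f,t)+\psi(f_t)\big\}
\]
is evanescent. If $\Gamma_n$ is not, the Jankov--von Neumann theorem gives a random time at which the stopped path lies in $\Gamma_n$ with positive probability. By inner regularity of the law of this stopped path, the same holds for a compact set $\Lambda\subseteq\Gamma_n$. Let $\theta$ be the first time at which the continuous $S$-valued process $(B|_{[0,t]},t)$ hits $\Lambda$. Then $\sigma=\theta\wedge T_n$ belongs to $\Sigma_\psi$, and $Y_\sigma>M_\sigma$ on the non-null event $\{\theta<\infty\}$. This contradicts~(ii).
\end{proof}

\section{Duality}\label{se:duality}

We will show that $\bS\leq\bI\leq\bC\leq\bS$ on upper semianalytic functions. The middle inequality is Proposition~\ref{pr:martingale}. The other two use the following elementary fact about supporting lines, which plays the role of the convex envelopes in \cite[Section~4]{BNS.22}.

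\begin{lemma}\label{le:line}
Let $\psi:J\to\R\cup\{\infty\}$ be finite $\nu$-a.e., $x\in\Int J$ and $c\in\R$. Suppose that $E[\psi(x+B_\theta)]\geq c$ whenever $\theta$ is the hitting time of $\{a,b\}$ by $x+B$, for points $a\leq x\leq b$ of $J$. Then there is $p\in\R$ such that $\psi(y)\geq c+p(y-x)$ for all $y\in J$.
\end{lemma}

\begin{proof}
The hypothesis says that $\psi(x)\geq c$ and
\[
 \frac{c-\psi(a)}{x-a}\leq\frac{\psi(b)-c}{b-x}\quad\text{for all }a<x<b\text{ in }J.
\]
Each side is finite somewhere. Take $p$ to be the supremum of the left side.
\end{proof}

\begin{lemma}\label{le:weak}
We have $\bS(G)\leq\bI(G)$ for all $G:S\to[0,\infty]$.
\end{lemma}

\begin{proof}
Let $(M,\psi)\in\cD(G)$ and let $\rho$ represent $\xi\in\cR(\nu)$. Each $M_{\cdot\wedge T_n}$ is bounded below and hence a supermartingale to which optional sampling applies. The process $B_{t\wedge\rho}=E[B_\rho|\bar\cF_t]$ stays in the closure of $J$, whereas $B$ leaves that closure immediately after hitting $\partial J$. So $B_t\in\Int J$ for $t<\rho$. As $B_\rho\in J$, the events $\{\rho\leq T_n\}$ increase to an event of probability one.

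Fix $n$ and $x\in\partial K_n\cap\Int J$, and let $c\in\R$ be the essential supremum of $-M_{T_n}$ on $\{B_{T_n}=x\}$. Given $a\leq x\leq b$ in $J$, let $\theta\in\Sigma$ be the first visit to $\{a,b\}$ from time $T_n$ onwards if $B_{T_n}=x$, and $\theta=T_n$ otherwise. Since $G\geq0$,
\[
 -M_{T_n}\leq E[-M_\theta|\cF_{T_n}]\leq E[\psi(B_\theta)|\cF_{T_n}].
\]
By the strong Markov property, Lemma~\ref{le:line} applies and gives $\psi(y)\geq c+p(y-x)$. On $\{\rho>T_n,\,B_{T_n}=x\}$ we have $E[B_\rho|\bar\cF_{T_n}]=x$, and hence $E[\psi(B_\rho)|\bar\cF_{T_n}]\geq c\geq-M_{T_n}$. Summing over the at most two points $x$, we obtain $E[(M_{T_n}+\psi(B_\rho))\1_{\rho>T_n}]\geq0$. Therefore
\[
 E[(M_\rho+\psi(B_\rho))\1_{\rho\leq T_n}]\leq E[M_{\rho\wedge T_n}+\psi(B_\rho)]\leq\nu(\psi).
\]
As $M_\rho+\psi(B_\rho)\geq G_\rho\geq0$, letting $n\to\infty$ yields $\xi(G)\leq\nu(\psi)$.
\end{proof}

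Let $\cU$ be the set of bounded upper semicontinuous functions $S\to[0,\infty)$. As in \cite{BCH.17}, we treat such rewards by the minimax theorem. We use it in the following form~\cite{Fan.53}: if $X$ is compact and convex, $Y$ is convex, and $L:X\times Y\to\R$ is affine in each variable and upper semicontinuous in the first, then $\inf_Y\max_XL=\max_X\inf_YL$.

\begin{lemma}\label{le:usc}
If $G^k\in\cU$ decrease to $G$, then $\inf_k\bC(G^k)\leq\bS(G)$. In particular, $\bC\leq\bS$ on $\cU$.
\end{lemma}

\begin{proof}
Let $\cH$ be the convex cone of pairs $(h,\psi)$, where $h$ is bounded and lower semicontinuous on $\Omega\times[0,\infty]$, the function $\psi\in C(\R)$ is $\nu$-integrable, and $E[h(B,\sigma)]\leq E[\psi(B_\sigma)]$ for all $\sigma\in\Sigma$. The set
\[
 \cK=\{\xi\in\bar\cR:\ \xi(h)\leq\nu(\psi)\text{ for all }(h,\psi)\in\cH\}
\]
is compact. We claim that $\cK\subseteq\cR(\nu)$. Let $\rho$ represent $\xi\in\cK$ and put $\phi_r(x)=(|x|-r)^+$. For $s,m\geq0$, Jensen's inequality shows that $h(\omega,t)=\phi_r(\omega_{s\wedge t})\wedge m$ and $\psi=\phi_r$ form a pair in $\cH$. Hence $\sup_sE[\phi_r(B_{s\wedge\rho})]\leq\nu(\phi_r)$, which tends to $0$ as $r\to\infty$. So the martingale $B_{\cdot\wedge\rho}$ is uniformly integrable. It therefore converges, which forces $\rho<\infty$ a.s. The pairs $(\phi(\omega_t)\1_{t<\infty},\phi)$ with $0\leq\phi\in C_b(\R)$ now give $\Law(B_\rho)\leq\nu$. Both measures are probabilities, so they are equal and the claim follows.

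Let $H\in\cU$. Giving it the value $\sup H$ at $t=\infty$ makes it upper semicontinuous on $\Omega\times[0,\infty]$. For $(h,\psi)\in\cH$, set $c=\max_{\xi\in\bar\cR}\xi(H-h)$. Then
\[
 0\leq E[H_\sigma]\leq E[c+\psi(B_\sigma)],\qquad\sigma\in\Sigma.
\]
By Lemma~\ref{le:line} at $x=0$, the function $c+\psi(y)-py$ is nonnegative on $J$ for some $p$. It belongs to $\Psi(H)$ because $E[B_\sigma]=0$ for $\sigma\in\Sigma$. Thus $\bC(H)\leq c+\nu(\psi)$, and the minimax theorem gives
\[
 \bC(H)\leq\inf_{(h,\psi)\in\cH}\,\max_{\xi\in\bar\cR}\,\big[\xi(H)-\xi(h)+\nu(\psi)\big]=\max_{\xi\in\cK}\xi(H).
\]
Here we used that the infimum of the bracket over the cone $\cH$ is $\xi(H)$ for $\xi\in\cK$ and $-\infty$ otherwise.

Consequently, the decreasing compact sets $\{\xi\in\cK:\,\xi(G^k)\geq\inf_j\bC(G^j)\}$ are nonempty. Any $\xi$ in their intersection lies in $\cR(\nu)$ and satisfies $\xi(G)\geq\inf_j\bC(G^j)$.
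\end{proof}

The last ingredient is Choquet's capacitability theorem in its functional form \cite[Proposition~2.11]{Kellerer.84}. Suppose that a map $\Phi:[0,\infty]^S\to[0,\infty]$ is monotone, continuous along all increasing sequences, and continuous along decreasing sequences in $\cU$. Then
\begin{equation}\label{eq:choquet}
 \Phi(G)=\sup\{\Phi(H):\,H\in\cU,\ H\leq G\}
\end{equation}
for every upper semianalytic $G\geq0$.

\begin{theorem}\label{th:duality}
Let $G:S\to[0,\infty]$.
\begin{enumerate}
\item[(i)] If $G$ is upper semianalytic, then $\bS(G)=\bI(G)=\bC(G)\in[0,\infty]$.
\item[(ii)] If $\bI(G)<\infty$, then $\bI(G)$ is attained in $\cD(G)$, whether or not $G$ is measurable.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{le:weak} and Proposition~\ref{pr:martingale}, we have $\bS\leq\bI\leq\bC$ on upper semianalytic functions. Together with Lemma~\ref{le:usc}, this shows that the monotone map $\bC$ is continuous along decreasing sequences in $\cU$. It is continuous along increasing sequences by Proposition~\ref{pr:closed}. Hence~\eqref{eq:choquet} holds for $\Phi=\bC$. Every $H$ in that formula satisfies $\bC(H)\leq\bS(H)\leq\bS(G)$, so $\bC(G)\leq\bS(G)$.

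(ii) If $G$ is upper semianalytic, Proposition~\ref{pr:closed} provides $\psi\in\Psi(G)$ with $\nu(\psi)=\bC(G)=\bI(G)$, and Proposition~\ref{pr:martingale} provides $M$. For general $G$, take a minimizing sequence $(M^k,\psi_k)\in\cD(G)$. Let $G':S\to[0,\infty]$ be a Borel function indistinguishable from $\inf_k(M^k+\psi_k(B))$ on $\bigcup_n[0,T_n]$. Then $(M^k,\psi_k)\in\cD(G')\subseteq\cD(G)$ for all $k$. Thus $\bI(G')=\bI(G)$, and an optimizer for $G'$ is an optimizer for $G$.
\end{proof}

\section{A Counterexample on the Time Horizon}\label{se:example}

The wording of \cite[Definition~4.1]{BNS.22} does not specify the time interval on which $M$ is a local martingale. Let $T=\lim_nT_n$. If $J$ is closed, then either $T=\infty$, or almost surely $T_n=T$ for large $n$. In both cases $M_{\cdot\wedge T}$ is a local martingale on all of $\R_+$, so the interval is immaterial. In general, requiring $M$ to be continuous on all of $\R_+$ would create a duality gap, as the following example shows. It is not used in the proofs above.

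\begin{example}
For $j\geq1$, let $x_j=1-2^{-j}$ and $p_j=\kappa2^{-j^2}$, with $\kappa$ such that $\sum_jp_j=1$. Let $\theta_j$ be the hitting time of $\{\pm x_j\}$ and set
\[
 \nu=\sum_{j\geq1}\frac{p_j}2(\delta_{-x_j}+\delta_{x_j}),\qquad G_t=\sum_{j\geq1}\frac1{p_j}\1_{t\geq\theta_{j+1}}.
\]
Then $J=(-1,1)$ and $T<\infty$ a.s. If $\rho$ represents an element of $\cR(\nu)$, Jensen's inequality gives
\[
 2^{-j-1}P\{\rho\geq\theta_{j+1}\}\leq E[(|B_\rho|-x_j)^+]\leq2^{-j}\sum_{i>j}p_i\leq2^{-j+1}p_{j+1}.
\]
Hence $\bS(G)\leq4\sum_jp_{j+1}/p_j<\infty$.

Now let $(M,\psi)\in\cD(G)$. Integrability of $\psi$ implies $p_j\psi(\pm x_j)\to0$. After $\theta_{j+1}$, the process $|B|$ returns to $x_j$ before time $T$ with probability $1/2$. With probability at least $1/2$, this happens for infinitely many $j$. At such a return, $M\geq1/p_j-\max\{\psi(-x_j),\psi(x_j)\}$, and this bound tends to infinity. So $M$ is unbounded on $[0,T)$ with positive probability, and no element of $\cD(G)$ has a martingale part that extends continuously to $\R_+$.
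\end{example}

\end{document}
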